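\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\ls}{\lesssim}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
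\numberwithin{equation}{section}

\begin{document}

\title{The $p$-elastic flow of Reifenberg flat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we start the $L^2$-gradient flow of the length penalised $p$-elastic energy from any closed curve in $\R^n$ that is Reifenberg flat with a small constant. This class contains all regular $C^1$-curves as well as curves of Hausdorff dimension greater than one. The solution has finite energy at once, exists for all time, is unique among the weak solutions that stay flat near the initial time, and depends continuously on the data. The key step is a scale invariant estimate for the linearised flow, proved with cut-off functions that are built from the solution.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix $1<p<\infty$, $\lambda>0$ and $n\ge2$. A regular closed curve $\gamma\in W^{2,p}(\R/\Z,\R^n)$ with curvature vector $\kappa$ has the energy
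\begin{equation}\label{eq:E}
E(\gamma)=\frac1p\int_{\R/\Z}|\kappa|^p\,ds+\lambda\int_{\R/\Z}ds .
\end{equation}
By a \emph{weak solution} of the $p$-elastic flow on $(0,T)$ we mean a family of regular curves $\gamma_t=\gamma(t,\cdot)$ in
\[
L^\infty_{\rm loc}\big((0,T),W^{2,p}(\R/\Z,\R^n)\big)\cap W^{1,2}_{\rm loc}\big((0,T),L^2(\R/\Z,\R^n)\big)
\]
such that
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\R/\Z}\p_t^\perp\gamma\cdot\psi\,ds\,dt=-\int_0^T\delta_{\psi_t}E(\gamma_t)\,dt
\end{equation}
for all $\psi\in C_c^\infty((0,T)\times\R/\Z,\R^n)$. Here $\delta_\psi E$ is the first variation and $\p_t^\perp\gamma$ is the part of the velocity normal to $\gamma_t$.

For $p>2$ and initial curves in $W^{2,p}$, Blatt, Hopper and Vorderobermeier \cite[Theorem~1.1]{BHV1} solved \eqref{eq:weak} for a short time and for test functions orthogonal to a quasi-tangent. They also asked whether solutions are unique. In \cite{BHV2} they obtained global weak solutions for $p\ge2$ and all test functions. Okabe and Wheeler \cite{OW} independently constructed global planar solutions for $p\ge 2$, in a related formulation, and proved uniqueness for $p=2$. In all of these works the initial energy is finite and is the source of the estimates.

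Scaling suggests that far less should be needed: dilations change the bending energy, but they do not change angles. For other geometric flows such results are known. LeCrone, Shao and Simonett \cite{LSS} treat the Willmore and surface diffusion flows with $C^{1,\alpha}$-data, and Koch and Lamm \cite{KL} treat entire graphs of small Lipschitz constant (see also \cite{CHN}). Hershkovits \cite{H} proved existence and uniqueness for the mean curvature flow of sets that are flat in the sense of Reifenberg \cite{R}. These works rely on a uniformly parabolic linear theory or on the maximum principle. Neither is available for $p\neq2$, since \eqref{eq:weak} is of fourth order with a leading coefficient of size $|\kappa|^{p-2}$.

Our purpose is to prove well-posedness for Reifenberg flat curves nevertheless, and for all exponents. We measure the distance of continuous closed curves by the Fr\'echet distance
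$d(\gamma,\tilde\gamma)=\inf_\sigma\|\gamma-\tilde\gamma\circ\sigma\|_{L^\infty}$,
where $\sigma$ ranges over the orientation preserving homeomorphisms of $\R/\Z$.

\begin{definition}\label{def:flat}
A continuous closed curve $\Gamma$ is \emph{$(\ep,R)$-flat} if for each $0<r\le R$ there is a smooth regular closed curve $\Gamma_r$ with curvature at most $\ep/r$ and $d(\Gamma,\Gamma_r)\le\ep r$.
\end{definition}

This follows from the Reifenberg type condition that small subarcs stay close to their chords (Lemma~\ref{lem:chord}). Self-intersections are allowed. A regular $C^1$-curve is $(\ep,R)$-flat for every $\ep$ and suitable $R$. Polygons with small exterior angles are flat with small $\ep$, and so are von Koch snowflakes with small angles, which have Hausdorff dimension greater than one.

\begin{theorem}[Existence]\label{thm:ex}
There are constants $\ep_0,c,C>0$, depending only on $n$ and $p$, with the following property. Let $\Gamma$ be $(\ep,R)$-flat with $\ep\le\ep_0$, and decrease $R$ so that $\lambda R^p\le\ep^{p+2}$. Then there is a weak solution
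\[
\gamma\in C^0\big((0,\infty),C^2(\R/\Z,\R^n)\big)\cap W^{1,\infty}_{\rm loc}\big((0,\infty),L^2(\R/\Z,\R^n)\big)
\]
with non-increasing energy such that, for $0<t\le c\,\ep^{2-p}R^{p+2}$ and $r=(\ep^{p-2}t)^{1/(p+2)}$, the curve $\gamma_t$ is $(C\ep,R)$-flat and
\begin{equation}\label{eq:main}
d(\gamma_t,\Gamma)\le C\ep r,\qquad \frac1r\int_J|\kappa|^p\,ds\le\Big(\frac{C\ep}{r}\Big)^p
\end{equation}
for all arcs $J$ of $\gamma_t$ of length $r$. If $p>2$, then even $|\kappa|\le C\ep/r$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:un}
There is an $\ep_1=\ep_1(n,p)>0$ with the following property. Let $\gamma^1,\gamma^2$ be weak solutions on $(0,T)$ with $d(\gamma^i_t,\Gamma)\to0$ as $t\to0$ for the same continuous closed curve $\Gamma$. Suppose that, for some $R>0$, the curves $\gamma^i_t$ are $(\ep_1,R)$-flat for all small $t$. Then $\gamma^1_t$ is a reparametrisation of $\gamma^2_t$ for every $t\in(0,T)$.
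\end{theorem}

We choose $\ep_0$ so that $C\ep_0\le\ep_1$. The solution of Theorem~\ref{thm:ex} then lies in the uniqueness class.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] For fixed $\ep\le\ep_0$ and $R$, the curve $\gamma_t$ depends continuously on the $(\ep,R)$-flat curve $\Gamma$ with respect to $d$, locally uniformly in $t>0$.
\item[(ii)] For every regular closed $C^1$-curve $\Gamma$ there is, up to reparametrisation, exactly one weak solution on $(0,\infty)$ for which suitable reparametrisations of $\gamma_t$ tend to $\Gamma$ in $C^1$ as $t\to0$. If $\Gamma\in W^{2,p}$, it satisfies
$E(\gamma_t)+\int_0^t\!\int|\p_t^\perp\gamma|^2\,ds\,dt\le E(\Gamma)$.
\end{enumerate}
\end{corollary}

The overall plan is that of Hershkovits \cite{H}. One approximates $\Gamma$ by smooth curves, propagates flatness from scale to scale, and shows that two solutions separate at most like a small power of $t$. We carry this out with energy methods, for the regularised integrand $(\delta^2+|\kappa|^2)^{p/2}$ that also appears in \cite{BHV2}.

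The main difficulty is the separation estimate. At scale $r$ the curve consists of an unbounded number of pieces, and on each piece the coefficients of the linearised equation are controlled only in the mean over time. One therefore has to localise, but ordinary cut-off functions produce uncontrolled errors where the curvature vanishes. For $p\le2$ we use instead weights that are constant along straight segments. One of them yields a local smoothing estimate in the spirit of Kato \cite{K}. For $p>2$ we use the energy itself as a coordinate along the curve. This works because the energy of a long arc cannot drop quickly, which we prove by a concavity argument of the kind introduced by Levine \cite{L}. The interpolation inequality needed there is obtained by Simon's blow-up method \cite{S}.

\section{The regularised scheme}
\noindent
Let $q=p/(p-1)$. We regard closed curves as periodic maps on $\R$. Arcs are subintervals of $\R$, and weights $\zeta$ are functions on $\R$. Spatial integrals are taken with respect to arc-length, and over one period if neither a domain nor a weight is indicated. A prime denotes $\p_s$, $\tau$ is the unit tangent, and $\nb$, $\nb_t$ are the normal parts of $\p_s$, $\p_t$. We write $X\ls Y$ or $X=O(Y)$ if $|X|\le CY$. Unless stated otherwise, $C$ depends only on $n$, $p$ and the constant $B$ in \eqref{eq:hyp} below, and $\ep$ is small in terms of $n$ and $p$.

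We fix a smooth non-decreasing function $\varphi$ with $\varphi=0$ on $(-\infty,-1]$, $\varphi=1$ on $[1,\infty)$ and $\varphi'$ even. Mollification at scale $r$ is convolution with $r^{-1}\varphi'(\cdot/r)$.

\subsection{Flat curves}
We call a regular $W^{2,p}$-curve \emph{$(\ep,r)$-tame} if $\int_J|\kappa|^p\le\ep^pr^{1-p}$ for all arcs $J$ of length $r$. Its tangent then oscillates by at most $\ep(\rho/r)^{1/q}$ on arcs of length $\rho\le r$.

\begin{lemma}\label{lem:flat}
Let $\gamma,\tilde\gamma$ be closed Lipschitz curves parametrised by arc-length whose tangents oscillate by at most $\ep$ on arcs of length $r$.
\begin{enumerate}
\item[(i)] The curve $\gamma$ is $(C\ep,r)$-flat.
\item[(ii)] If $d(\gamma,\Gamma)\le\ep r$ for an $(\ep,R)$-flat curve $\Gamma$ with $R\ge r$, then $\gamma$ is $(C\ep,R)$-flat and $\Len(\gamma)\ls(R/r)^{C\ep}\Len(\Gamma_R)$.
\item[(iii)] If $d(\gamma,\tilde\gamma)\le\ep r$, there is a smooth reparametrisation $\sigma$ with
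\[
|\gamma-\tilde\gamma\circ\sigma|+r|(\gamma-\tilde\gamma\circ\sigma)'|\ls\ep r .
\]
If both curves are $(\ep,r)$-tame, all convex combinations of $\gamma$ and $\tilde\gamma\circ\sigma$ are $(C\ep,r)$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mollification of $\gamma$ at a scale $\rho\le r$ differs from $\gamma$ by $O(\ep\rho)$, has speed $1+O(\ep)$, and has second derivative $O(\ep/\rho)$.

(ii) For flatness use (i) at scales below $r$ and the curves $\Gamma_\rho$ at scales above $r$. Next cut $\gamma$ into arcs of length between $r/2$ and $r$. Each has a chord at least $1-\ep$ times its length. Hence every curve within distance $C\ep r$ of $\gamma$ has length at least $(1-C\ep)\Len(\gamma)$. Apply this along the chain $\gamma,\Gamma_r,\Gamma_{2r},\dots,\Gamma_R$.

(iii) Choose a homeomorphism $\sigma_0$ with $|\gamma-\tilde\gamma\circ\sigma_0|\le2\ep r$. On arcs of length at most $2r$, chord and length differ by $O(\ep r)$. By continuity it follows that $\sigma_0(s+h)-\sigma_0(s)=h+O(\ep r)$ for $0\le h\le r$. The mollification $\sigma$ of $\sigma_0$ at scale $r$ thus satisfies
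$|\sigma-\sigma_0|+r|\sigma'-1|+r^2|\sigma''|\ls\ep r$.
Now $\gamma-\tilde\gamma\circ\sigma$ is $O(\ep r)$ and its derivative oscillates by $O(\ep)$ on intervals of length $r$, so this derivative is $O(\ep)$. The convex combinations therefore have speed $1+O(\ep)$ and second derivative $O(|\gamma''|+|\tilde\gamma''\circ\sigma|+\ep/r)$.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $\Gamma$ be a continuous closed curve of diameter greater than $R$. If every subarc of diameter $\rho\le R$ lies within distance $\ep\rho$ of the segment joining its end points, then $\Gamma$ is $(C\ep,R/4)$-flat.
\end{lemma}

\begin{proof}
For $r\le R/4$ cut $\Gamma$ into arcs with diameters in $[r,2r]$. Their chords have length at least $(1-2\ep)r$. The hypothesis for the union of two adjacent arcs shows that consecutive chords differ in direction by $O(\ep)$. The hypothesis for the initial parts of one arc shows that its projection onto its chord is monotone up to an error $O(\ep r)$. So the inscribed polygon has Fr\'echet distance $O(\ep r)$ from $\Gamma$, and Lemma~\ref{lem:flat}(i) applies to it.
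\end{proof}

\subsection{The regularised flow and its normalisation}
Let $0<\eta\le1$ and $0<\delta^p\le\lambda$. We set $k=\kappa/\eta$ and
\[
F=\frac{(\delta^2+|k|^2)^{p/2}-\delta^p}{p}+\lambda,\quad
\omega=(\delta^2+|k|^2)^{\frac p2-1},\quad m=\omega k,\quad g=\omega|k|^2,\quad H=g-F .
\]
As a function of $k$, $F$ has gradient $m$, and the eigenvalues of its Hessian $A$ are comparable to $\omega$. Moreover
\begin{equation}\label{eq:alg}
(\delta^2+|k|^2)^{p/2}\le pF,\qquad \lambda\le F\le g+\lambda,\qquad H'=k\cdot\nb m .
\end{equation}
We consider the flow
\begin{equation}\label{eq:flow}
\p_t\gamma=\eta v,\qquad v=-\nb^2m-\eta^2Hk=-N',\qquad N=\nb m+\eta H\tau=m'+\eta(g+H)\tau .
\end{equation}
For $\eta=1$ this is the gradient flow of $E_\delta=\int F$. We then call it the \emph{$\delta$-flow} and write $V$ for $v$. If $\gamma$ is a $\delta$-flow, then its \emph{$(\eta,r)$-normalisation}
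$r^{-1}\gamma(\eta^{2-p}r^{p+2}t,\cdot)$
solves \eqref{eq:flow} with the parameters $\eta$, $\delta r/\eta$ and $\lambda(r/\eta)^p$.

For normal graphs over a smooth curve, the $\delta$-flow is a quasilinear parabolic system of fourth order with smooth coefficients. We use the following consequences of the classical theory of such systems (cf.~\cite{A}). A smooth regular initial curve has a unique smooth solution on a maximal interval $[0,T_{\max})$, and this solution depends smoothly on parameters in the initial curve. If $T_{\max}<\infty$, the constant speed parametrisations of the curves $\gamma_t$ do not stay bounded in $W^{4,2}$ modulo translations.

By \cite[Lemma~2.1]{DKS}, any normal motion $\p_t\gamma=\eta v$ satisfies
\begin{equation}\label{eq:evol}
\p_t\,ds=-\eta^2k\cdot v\,ds,\qquad\p_t\tau=\eta\nb v,\qquad\nb_tk=Lv:=\nb^2v+\eta^2(k\cdot v)k .
\end{equation}
For solutions of \eqref{eq:flow}, two integrations by parts give
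\begin{align}
\int\zeta\,m\cdot Lv&=-\int\zeta|v|^2+\int v\cdot(2\zeta'\nb m+\zeta''m)+\eta^2\int\zeta F\,k\cdot v,\label{eq:mLv}\\
\frac d{dt}\int\zeta F&=-\int\zeta|v|^2+\int v\cdot(2\zeta'\nb m+\zeta''m)+\int F\,\p_t\zeta .\label{eq:locen}
\end{align}
For a fixed parameter value $x$ we let $s_x$ be the signed arc-length measured from $x$ at time $t$. Thus $\p_ts_x=-\eta^2\int_x^{\,\cdot}k\cdot v$.

\subsection{Local energy estimates}
Our standing hypothesis for normalised flows is
\begin{equation}\label{eq:hyp}
0<\delta^p\le\lambda\le\eta^2,\qquad\int_J|k|^p\le B\quad\text{for all arcs $J$ of length one.}
\end{equation}

\begin{lemma}\label{lem:ell}
Assume \eqref{eq:hyp}. Let $J$ be a unit arc and $Y=1+\|v\|_{L^2(J)}$. Then
\[
\|N\|_{L^\infty(J)}+\|\nb m\|_{L^\infty(J)}+\|m\|_{L^\infty(J)}\ls Y^{4/5},\qquad\|k\|_{L^2(J)}\ls Y^{1/3}.
\]
\end{lemma}

\begin{proof}
On a subarc of length $\ell$, the field $N$ oscillates by at most $\ell^{1/2}Y$, and $\int|m|\ls\ell^{1/p}$ by \eqref{eq:alg}. Averaging $N=m'+\eta(g+H)\tau$ against a bump function gives $|N|\ls\ell^{1/2}Y+\ell^{1/p-2}$. As $|\nb m|\le|N|$, we also have $|m|\ls\ell^{1/p-1}+\ell\|N\|_{L^\infty(J)}$. Choose $\ell^{1/p-5/2}=Y$. This gives the first estimate, and also $|k|\ls\ell^{-1/p}=Y^{2/(5p-2)}\le Y^{2/3}$. The second estimate follows because $\int_J|k|\ls1$.
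\end{proof}

\begin{remark}\label{rem:ell}
An energy bound controls the length from above and, by Fenchel's theorem, from below. So the lemma also holds for $\eta=1$, any $\lambda>0$ and $0\le\delta^p\le\lambda$, with constants depending on $\lambda$ and the energy. In particular, bounds for $E_\delta$ and $\|V\|_{L^2}$ give bounds for $N$, $m$, $m'$ and $\kappa$, and a modulus of continuity for $\kappa$, uniformly in $\delta$.
\end{remark}

\begin{lemma}\label{lem:locen}
Let $\gamma$ solve \eqref{eq:flow} and satisfy \eqref{eq:hyp} on a time interval of length at most one. Then $e_x=\int\sech(s_x)F$ satisfies
\begin{equation}\label{eq:ex}
\frac{de_x}{dt}+\frac12\int\sech(s_x)|v|^2\le C ,
\end{equation}
and at any two times we have
\begin{equation}\label{eq:displ}
|\gamma(t,x)-\gamma(t',x)|+|\tau(t,x)-\tau(t',x)|\ls\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $J_i=\{i\le s_x\le i+1\}$ and $Y_i=1+\|v\|_{L^2(J_i)}$. For $\zeta=\sech(s_x)$, Lemma~\ref{lem:ell} bounds the last two integrals in \eqref{eq:locen} by a multiple of
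\[
\sum_ie^{-|i|}\Big(Y_i^{9/5}+\sum_{|l|\le|i|+1}Y_l^{4/3}\Big)\ls\sum_ie^{-|i|}Y_i^{9/5}.
\]
Young's inequality gives \eqref{eq:ex}. Since $0\le e_x\ls1$, the function $Y=Y_{-1}+Y_0$ satisfies $\int Y^2dt\ls1$.

The averages $\int\varphi'(s_x)\gamma$ and $-\int\varphi''(s_x)\gamma$ differ from $\gamma(t,x)$ and $\tau(t,x)$ by $O(\eta)$. At fixed $s_x$, the velocity of the curve is $\eta v+\eta^2(\int_x^{\,\cdot}k\cdot v)\tau$. Hence the time derivatives of both averages are $O(\eta Y^{4/3})$, and \eqref{eq:displ} follows.
\end{proof}

\subsection{Propagation of flatness}
Put $r_\ep(t)=(\ep^{p-2}t)^{1/(p+2)}$ and $T(\ep,R)=c\,\ep^{2-p}R^{p+2}$, where $c=c(n,p)>0$ is small.

\begin{proposition}\label{prop:flat}
Let $\Gamma$ be smooth, regular and $(\ep,R)$-flat, with $\ep$ small and $\lambda R^p\le\ep^{p+2}$. Let $\gamma$ be its $\delta$-flow. For $0<t\le T(\ep,R)$ with $t<T_{\max}$, the curve $\gamma_t$ is $(C\ep,r_\ep(t))$-tame and $\|\gamma_t-\Gamma\|_{L^\infty}\le C\ep\,r_\ep(t)$.
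\end{proposition}

\begin{proof}
Let $\eta=\Lambda^2\ep$, where $\Lambda=\Lambda(n,p)$ is large and will be fixed below. Only the constants $C_\Lambda$ depend on it. We show that $\gamma_t$ is $(\eta,r_\eta(t))$-tame as long as $r_\eta(t)\le R/\Lambda$. This is true for small $t$ by smoothness. Suppose it is true for $t\le t_1$. Applying \eqref{eq:displ} to the $(\eta,r_\eta(t))$-normalisations on $[\frac12,1]$ and summing over dyadic times, we get
\begin{equation}\label{eq:displ2}
\|\gamma_t-\Gamma\|_{L^\infty}\ls\eta\,r_\eta(t)\qquad(t\le t_1).
\end{equation}
Pass to the $(\eta,r_\eta(t_1))$-normalisation, in which $t_1=1$. By continuity it is enough to prove that $\int_J|k|^p\le\frac12$ for unit arcs at time one. The proposition then follows from \eqref{eq:displ2}, as $r_\eta$ and $r_\ep$ are comparable.

Fix $x$ and parametrise $\Gamma_\Lambda$ so that $|\Gamma-\Gamma_\Lambda|\le2\ep\Lambda=2\eta/\Lambda$. Let $I$ be the arc of $\Gamma_\Lambda$ of length $8\Lambda$ centred at $x$. It lies within $O(\eta/\Lambda)$ of its tangent line at $x$. Write $\eta u$ for the difference between $\gamma$ and its orthogonal projection onto this line.

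Let $t_0=\Lambda^{-(p+2)}\le t\le1$ and $r=t^{1/(p+2)}$. By \eqref{eq:displ2} we have $|u|\ls r$ on $I$. Also $\{|s_x|\le3\Lambda\}\subset I$, because $\gamma_t$ maps the ends of $I$ to points at distance greater than $3\Lambda$ from $\gamma_t(x)$. On arcs of length $r$, tameness shows that $u'$ oscillates by at most one. Hence $|u'|\ls1$ on $\{|s_x|\le2\Lambda\}$. There the tangent makes an angle $O(\eta)$ with the line. Since $u''$ is the part of $k$ normal to the line, we get $m\cdot u''\ge g/2\ge(F-\eta^2)/2$.

Take $\zeta=\chi(s_x/\Lambda)^{2p}$, where $0\le\chi\le1$ is smooth, equals one on $[-1,1]$ and vanishes outside $[-2,2]$. From $\p_tu=v-(\text{a vector parallel to the line})$ and $v=-N'$ we obtain
\[
\frac12\frac d{dt}\int\zeta|u|^2=-\int m\cdot(\zeta u)''+\eta\int(g+H)\,\tau\cdot(\zeta u)'+\frac12\int(\p_t\zeta-\eta^2\zeta\,k\cdot v)|u|^2 .
\]
On $[t_0,1]$ condition \eqref{eq:hyp} holds with $B=C_\Lambda$. By Lemmas~\ref{lem:ell} and \ref{lem:locen}, the last two terms therefore contribute at most $C_\Lambda\eta$ after integration in time. Furthermore,
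\[
|m\cdot(2\zeta'u'+\zeta''u)|\le C\Lambda^{-1}(\zeta F)^{1/q}\le\tfrac14\zeta F+C\Lambda^{-p}.
\]
Since $\int\zeta|u|^2\ls\Lambda^{-1}$ at time $t_0$, it follows that
\[
\int_{1/2}^1e_x\,dt\ls e^{-\Lambda}+\int_{t_0}^1\!\int\zeta F\,dt\ls\Lambda^{-1}+\Lambda^{1-p}+C_\Lambda\eta .
\]
On $[\frac12,1]$ the constant in \eqref{eq:ex} does not depend on $\Lambda$, so that $e_x(1)\le h^{-1}\int_{1/2}^1e_x\,dt+Ch$ for $0<h\le\frac12$. Choosing first $h$, then $\Lambda$ and then $\ep$, we make $e_x(1)$ as small as we like. As $|k|^p\le pF$, this completes the proof.
\end{proof}

\section{Stability of the approximations}

\subsection{The linearised equation}
A \emph{variation field} is the normal part $w$ of $\p_\alpha\gamma$, where $\gamma$ is a smooth family of solutions of \eqref{eq:flow} depending on a parameter $\alpha$. Time translation shows that $v$ is a variation field. We write $W(t)=\int|w|^2$.

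\begin{proposition}\label{prop:stab}
Let $\gamma$ solve \eqref{eq:flow} and satisfy \eqref{eq:hyp} on $[\frac18,1]$, with $\eta$ small in terms of $n$, $p$ and $B$. Then every variation field satisfies
\[
W(t_2)\le(1+C\eta^2)\,W(t_1)\qquad\text{for }\tfrac12\le t_1\le t_2\le1 .
\]
\end{proposition}

The point is that $C$ depends neither on $\delta$ and $\lambda$ nor on the length of the curve. Let $G=\nb k\cdot\nb m$. This is comparable to $\omega|\nb k|^2$ and to $|\nb m|^2/\omega$, so that $|k||\nb m|\ls(gG)^{1/2}$. We introduce the densities
\[
\cD=\omega|Lw|^2+\eta^2\lambda|\nb w|^2,\qquad\cE=(1+G+g|k|^2)|w|^2+g|\nb w|^2 .
\]
In Appendix~\ref{app} we show that
\begin{equation}\label{eq:lin}
\frac12\frac d{dt}\int\zeta|w|^2+\int ALw\cdot L(\zeta w)+\eta^2\lambda\int\nb w\cdot\nb(\zeta w)
=\frac12\int\p_t\zeta\,|w|^2+O\Big(\eta^2\!\int\Big(|\zeta|+\frac{|\zeta'|}{1+|k|}\Big)\cE\Big).
\end{equation}
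Here $L(\zeta w)=\zeta Lw+2\zeta'\nb w+\zeta''w$. We call a compactly supported weight \emph{admissible} if
\[
|\zeta|\ls1,\qquad|\zeta'|\ls1+|k|,\qquad\omega|\zeta'|^2\ls g+\eta^2\lambda,\qquad\omega|\zeta''|^2\ls1+G+g|k|^2 .
\]
For such weights, \eqref{eq:lin} gives
\begin{equation}\label{eq:adm}
\frac d{dt}\int\zeta|w|^2=\int\p_t\zeta\,|w|^2+O\Big(\int_{\supp\zeta}\big(\cD+(\cD\cE)^{1/2}+\eta^2\cE\big)\Big).
\end{equation}

It suffices to prove the proposition on intervals $I=[t_1,t_2]$ whose length is below a small constant. Set $\bW=\sup_IW$, $\bD=\int_I\!\int\cD\,dt$ and $\bE=\int_I\!\int\cE\,dt$. We shall prove that
\begin{equation}\label{eq:key}
\bE\ls\bW+\bD .
\end{equation}
Indeed, \eqref{eq:lin} on one period with $\zeta=1$ then yields
$W(t)+c\int_{t_1}^t\!\int\cD\le W(t_1)+C\eta^2(\bW+\bD)$ for $t\in I$.
Hence $\bW+\bD\ls W(t_1)$, and the proposition follows.

To prove \eqref{eq:key} we cut the curve into consecutive \emph{windows} $\Omega_j=[x_j,x_{j+1}]$. The $x_j$ will not depend on time. Each window will be shorter than a period and will have length at least four throughout $I$. Let $j_0$ be minimal such that $\Omega_1\cup\dots\cup\Omega_{j_0}$ contains a period, and put
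\[
\bS=\sum_{j=1}^{j_0}\sup_I\int_{\Omega_j}|w|^2 .
\]
We also use a bounded number of further windows at both ends. Including them changes $\bS$ only by $O(\bW)$.

\subsection{The singular case}
\begin{proof}[Proof of \eqref{eq:key} for $1<p\le2$]
\emph{Step 1: estimates at a fixed time.} Let
\[
\cD^*=\omega|\nb^2w|^2+(1+g)(|w|^2+|\nb w|^2).
\]
On a unit arc we have $\int_J\omega^{-1}\ls\int_J(1+|k|)\ls1$. Hence $\sup_J(|w|^2+|\nb w|^2)\ls\int_J(|w|^2+\omega|\nb^2w|^2)$. Since $\int_Jg\ls1$, this implies
\begin{equation}\label{eq:Dstar}
\int\cD^*\ls\int(|w|^2+\omega|\nb^2w|^2)\ls\int(|w|^2+\cD+\eta^4\cE).
\end{equation}
Let $\bar\tau$ be the mollification of $\tau$ at scale one and $\vt=(\tau-\bar\tau)/\eta$. Then $|\vt|+|\vt'-k|\ls1$. Also $|(gk)'|\ls(g|k|^2G)^{1/2}+\eta g|k|^2$. We replace one factor $k$ by $\vt'$ and integrate by parts to get
\[
\int g|k|^2|w|^2\ls\int\big(g|k|^2|w|^2\big)^{1/2}\big(G|w|^2+\cD^*\big)^{1/2}+\eta\int g|k|^2|w|^2 .
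\]
Therefore
\begin{equation}\label{eq:EG}
\int\cE\ls\int(G|w|^2+\cD^*).
\end{equation}

Next let $X$ be a bounded, compactly supported normal field with $|\nb X|\ls|k|+1_U$ for some set $U$. By \eqref{eq:flow},
\[
\int X\cdot\nb v\,|w|^2=-\int\nb m\cdot\nb^2(X|w|^2)+\eta^2\int Hk\cdot\nb(X|w|^2).
\]
We expand the derivatives and integrate by parts once more in the term $\int\nb m\cdot X|\nb w|^2$. Using $|m|=(g\omega)^{1/2}\ls1+g$ and $|\nb m|\ls(\omega G)^{1/2}$, we arrive at
\begin{equation}\label{eq:X}
\begin{aligned}
\int X\cdot\nb v\,|w|^2&=-\int\nb m\cdot\nb^2X\,|w|^2\\
&\quad+O\Big(\int_{\supp X}\big(\cD^*+(\cD^*\cE)^{1/2}+\eta^2\cE\big)+\int_U|\nb m||w||\nb w|\Big).
\end{aligned}
\end{equation}

\emph{Step 2: windows and cut-off functions.} Let $M$ be a large constant. Given $x_j$, put $\vt_j=(\tau-\tau(t_1,x_j))/\eta$, and let $x_{j+1}$ be the first point after $x_j$ with $|\vt_j(t_1,\cdot)|=M$. It occurs within one period, because $\int\tau=0$ and $M\eta<1$. We have
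\[
\vt_j'=k,\qquad\p_t\vt_j=\nb v,\qquad|\vt_j(t,\cdot)-\vt_j(t_1,\cdot)|\le C
\]
by \eqref{eq:displ}, with $C$ independent of $M$. So for large $M$ the windows have length at least four throughout $I$. We fix such an $M$.

Choose a smooth $\Psi\colon\R^n\to[0,1]$ that vanishes on $B_{M/3}$ and equals one outside $B_{2M/3}$. Let $\psi_j$ be $0$ to the left of $\Omega_j$, $\Psi(\vt_j)$ on $\Omega_j$, and $1$ to the right of $\Omega_j$. Then $\psi_j$ is smooth, $|\psi_j'|\ls|k|$ and $|\psi_j''|\ls|k|^2+|\nb k|$. So $\psi_{j-1}-\psi_{j+1}$ is a non-negative admissible weight that equals one on $\Omega_j$. Moreover $\p_t\psi_j=X\cdot\nb v$ with $X=1_{\Omega_j}D\Psi(\vt_j)^\perp$. Here $|\nb X|\ls|k|$ and $|\nb^2X|\ls|k|^2+|\nb k|$, whence $|\nb m||\nb^2X||w|^2\ls\cE$. We insert \eqref{eq:X} into \eqref{eq:adm}, integrate in time and sum over $j$. With \eqref{eq:Dstar} this gives
\begin{equation}\label{eq:S1}
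\bS\ls\bW+\bD+\bE .
\end{equation}

\emph{Step 3: local smoothing.} Fix $j$ and write $\vt=\vt_j$. Let $\chi=\varphi(s_{x_j})-\varphi(s_{x_{j+1}})$, let $U$ be the union of the arcs $\{|s_{x_j}|\le1\}$ and $\{|s_{x_{j+1}}|\le1\}$, and let $Y=1+\|v\|_{L^2(U)}$. The vector $\int\chi'\vt$ is the difference of averages of $\vt$ near $x_j$ and $x_{j+1}$, and so has norm at least one. We put
\[
\xi(t)=\frac{\int\chi'|\vt|^2}{2\,|\int\chi'\vt|^2}\int\chi'\vt,\qquad Q=\tfrac12|\vt-\xi|^2,\qquad
\zeta=\int_{-\infty}^{\,\cdot}\chi Q'=\chi Q-\int_{-\infty}^{\,\cdot}\chi'Q .
\]
The choice of $\xi$ ensures that $\int\chi'Q=0$. Thus $\zeta$ is bounded and supported in $\supp\chi$. Since $\zeta'=\chi(\vt-\xi)\cdot k$, it is admissible. Differentiating the Stieltjes integral $\int\chi\,dQ$ in time gives
\[
\p_t\zeta=\chi\,\p_tQ+\int_{-\infty}^{\,\cdot}(\p_t\chi\,Q'-\chi'\,\p_tQ),\qquad\p_tQ=(\vt-\xi)\cdot(\nb v-\dot\xi).
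\]
By Lemma~\ref{lem:ell} we have $\int_U(1+|k|)|v|\ls Y^{4/3}$, and so $|\p_t\chi|\ls Y^{4/3}1_U$. In the integrals over $U$ we move the derivative off $v$. For $\int\chi'\vt$ and $\int\chi'|\vt|^2$ this shows that $|\dot\xi|\ls Y^{4/3}$. For $\zeta$ it shows that
\[
\p_t\zeta=X\cdot\nb v+O\big(Y^{4/3}1_{\supp\chi}+|v|1_U\big),\qquad X=\chi(\vt-\xi)^\perp .
\]
This field satisfies $|\nb X|\ls|k|+1_U$ and
\[
\nb^2X=\chi\nb k+O\big(\eta|\nb k|+\eta|k|^2+(1+|k|)1_U\big).
\]
The leading term in \eqref{eq:X} is therefore $-\int\chi G|w|^2$.

It remains to bound the terms on $U$. Let $w_0=\|w\|_{L^2(U)}$ and $w_1=\sup_U(|w|+|\nb w|)$. Then $w_1^2\ls\int_U\cD^*$ and $\sup_U|w|^2\ls w_0^{4/3}w_1^{2/3}\ls w_0w_1$. By Lemma~\ref{lem:ell},
\[
\int_U\Big(|\nb m|\big((1+|k|)|w|^2+|w||\nb w|\big)+|v||w|^2\Big)\ls Y^{4/5}w_0w_1+Yw_0^{4/3}w_1^{2/3}\ls w_1^2+Y^{8/5}w_0^2 .
\]
By Lemma~\ref{lem:locen} we have $\int_IY^{8/5}dt\ls|I|^{1/5}$. Now integrate \eqref{eq:adm} over $I$ and sum over $j$, noting that the functions $\chi$ form a partition of unity. With \eqref{eq:Dstar} and \eqref{eq:EG} we obtain
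\[
\bE\ls\bW+\bD+\big((\bW+\bD)\bE\big)^{1/2}+\eta\bE+|I|^{1/5}\bS .
\]
For small $\eta$ and $|I|$, this and \eqref{eq:S1} imply \eqref{eq:key}.
\end{proof}

\subsection{The degenerate case}
Throughout this subsection $p>2$. For a unit arc $J$, let $J^*$ be the concentric arc of length five and $S_J=1+\|v\|_{L^\infty(J^*)}$. For any arc $\Omega$ put
\[
D(\Omega)=\int e^{-2\dist(\cdot,\Omega)}\,\omega|Lv|^2 ,
\]
where the distance is measured in arc-length.

\begin{lemma}[Interpolation]\label{lem:int}
Assume \eqref{eq:hyp} and $|k|\ls1$. For every unit arc $J$, every $\theta>0$ and every normal field $w$,
\begin{align}
S_J^3+\int_J\omega|\nb v|^2&\le\theta D(J)+C_\theta,\label{eq:int1}\\
\int_J\cE&\ls\int_{J^*}\omega|Lw|^2+S_J\int_{J^*}|w|^2 .\label{eq:int2}
\end{align}
\end{lemma}

\begin{proof}
We use a parallel normal frame, in which $\nb$ is the ordinary derivative. Let $a=\frac{p-2}{p-1}\in(0,1)$ and $\hat m=(m,\delta^{p-1})$, and extend $v$ by a zero component. Then $\omega$ is comparable to $|\hat m|^a$, and
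\[
|\hat m|\ls1,\qquad g\ls|\hat m|^q,\qquad\hat m''=-v+O(|\hat m|^{1-a}).
\]
Fix $\beta\in(1-a,1)$ so close to $1-a$ that
\[
6<(2+\beta)(2+a)\le7,\qquad a\beta\le2(1-a).
\]
Let $[v]_J$ denote the $\beta$-H\"older seminorm on $J$. Testing the equation for $\hat m$ with bump functions of width $\ell\le1$ gives $S_J\ls\ell^{-2}+\ell^\beta[v]_{J^*}$. Hence
\begin{equation}\label{eq:SJ}
S_J\ls1+[v]_{J^*}^{2/(2+\beta)} .
\end{equation}

\emph{Step 1: a H\"older estimate.} We claim that for every $\theta>0$
\begin{equation}\label{eq:hol}
[v]_J\le\theta[v]_{J^*}+C_\theta\Big(1+\int_{J^*}\omega|Lv|^2\Big)^{1/(2+a)} .
\end{equation}
If not, there is a sequence of counterexamples, whose index we suppress. By \eqref{eq:SJ}, the numbers $K=[v]_{J^*}$ then satisfy $1+\int_{J^*}\omega|v''|^2=o(K^{2+a})$. There are also points $x,x+\ell\in J$ with $|v(x+\ell)-v(x)|>\theta K\ell^\beta$, and \eqref{eq:SJ} forces $\ell\to0$. Put
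\[
\tilde v(z)=\frac{v(x+\ell z)}{K\ell^\beta},\qquad\tilde m(z)=\frac{\hat m(x+\ell z)}{K\ell^{2+\beta}} .
\]
Their domains exhaust $\R$, and the conditions on $\beta$ give
\[
\tilde m''=-\tilde v+o(1)|\tilde m|^{1-a},\qquad\int|\tilde m|^a|\tilde v''|^2\,dz\to0 .
\]
Let $\mu=1+|\tilde m(0)|+|\tilde m'(0)|+|\tilde v(0)|$. Along a subsequence, $\mu\to\mu_\infty\in[1,\infty]$, $\tilde v-\tilde v(0)\to v_\infty$ locally uniformly, and $\tilde m/\mu\to m_\infty$ in $C^2_{\rm loc}$. The limits satisfy
\[
|v_\infty(z)|\le|z|^\beta,\qquad|v_\infty(1)|\ge\theta,\qquad m_\infty''=\text{const}-v_\infty/\mu_\infty .
\]
If $\mu_\infty=\infty$, then $m_\infty$ is a non-zero polynomial.

Let $Z=\{m_\infty=m_\infty'=0\}$. Near any point outside $Z$, the integrals of $|\tilde m|^{-a}$ are bounded, since $a<1$ and $\mu\ge1$. There $\tilde v''\to0$ in $L^1$. So on each component of $\R\setminus Z$, the function $v_\infty$ is affine and $m_\infty$ is a polynomial of degree at most three. No component is bounded, because such a polynomial with two double zeros vanishes. On the unbounded components $v_\infty$ is constant, by its growth. Finally, if the interval $Z$ has interior points, then $\mu_\infty<\infty$ and $v_\infty$ is constant on $Z$. Thus $v_\infty=0$, a contradiction.

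Apply \eqref{eq:hol} to the translates $J+i$, $i\in\Z$, raise it to the power $2+a$, and sum with the weights $e^{-2|i|}$. The sums are finite, as $v$ is smooth and periodic. For small $\theta$ we can absorb the first term and find that
\begin{equation}\label{eq:hol2}
[v]_{J^*}^{2+a}\ls1+D(J).
\end{equation}

\emph{Step 2: level sets.} Let $J'$ be the concentric arc of length three. Let $0<\nu\ls1$, $0<\theta\le1$ and $\rho=c\,\theta(\nu/S_J)^{1/2}$. Every $x\in J'$ with $|\hat m(x)|\ge\nu$ is an end point of an interval of length $\rho$ in $J^*$ on which $|\hat m|\ge\nu/2$. To see this, move in a direction in which $\hat m(x)\cdot\hat m$ has non-negative derivative at $x$, and use $|\hat m''|\ls S_J$. Cover $J'\cap\{|\hat m|\ge\nu\}$ by such intervals $I_l$ with bounded overlap. Then
\[
\int_{J'\cap\{|\hat m|\ge\nu\}}|w'|^2\ls\rho^2\int_{J^*\cap\{|\hat m|\ge\nu/2\}}|w''|^2+\rho^{-2}\sum_l\inf_{e}\int_{I_l}|w-e|^2 ,
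\]
where $e$ ranges over constant vectors. Take $w=v$, multiply by $\nu^a$ and sum over dyadic $\nu$. As $a+\beta>1$, we get
\[
\int_J\omega|v'|^2\ls\theta^2\int_{J^*}\omega|v''|^2+C_\theta S_J^{1-\beta}[v]_{J^*}^2 .
\]
By \eqref{eq:SJ}, both $S_J^3$ and $S_J^{1-\beta}[v]_{J^*}^2$ are $O(1+[v]_{J^*}^{6/(2+\beta)})$. Since $6/(2+\beta)<2+a$, estimate \eqref{eq:int1} follows from \eqref{eq:hol2}.

For general $w$ take $\theta=1$ and multiply by $\nu^q$ instead. As $q>1$, this bounds $\int_{J'}g|w'|^2$ by the right-hand side of \eqref{eq:int2}. Finally,
\[
G=(H+\lambda)''+k\cdot v+\eta^2H|k|^2,\qquad0\le H+\lambda\le g .
\]
Test this with $\chi|w|^2$, where $\chi$ is a cut-off function for $J$ in $J'$, and integrate by parts twice. This bounds $\int_JG|w|^2$ in the same way.
\end{proof}

\begin{lemma}[Higher regularity]\label{lem:vel}
Under the assumptions of Proposition~\ref{prop:stab} we have $|k|\ls1$ on $[\frac14,1]$. For every $x$, the quantities $y_x=\int\sech(s_x)|v|^2$ and $D_x=\int\sech(s_x)\,\omega|Lv|^2$ satisfy
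\[
\sup_{[3/8,1]}y_x+\int_{3/8}^1D_x\,dt\ls1 .
\]
\end{lemma}

\begin{proof}
Suppose first that $|k|\ls1$ on some time interval. Use \eqref{eq:lin} with $w=v$ and $\zeta=\sech(s_x)$, and write $S_i=S_{J_i}$ for $J_i=\{i\le s_x\le i+1\}$. Young's inequality gives
\[
\int|\p_t\zeta||v|^2\ls\sum_i\sum_{|l|\le|i|+1}e^{-|i|}S_i^2S_l\ls\sum_ie^{-|i|}S_i^3 .
\]
With \eqref{eq:int2} we get, for small $\eta$,
\[
\dot y_x+cD_x\le C\sum_ie^{-|i|}\Big(S_i^3+\int_{J_i}\omega|\nb v|^2\Big).
\]
Since $\sum_ie^{-|i|}D(J_i)\ls D_x$, estimate \eqref{eq:int1} yields $\dot y_x+\frac c2D_x\le C$, and also $y_x^{3/2}\ls1+D_x$. Therefore $y_x$ and $\int D_x\,dt$ are bounded after any fixed waiting time, whatever the initial value of $y_x$.

It remains to bound $k$. Let $t_*\in[\frac18,1]$ maximise $(t-\frac18)\|k(t)\|_{L^\infty}^{p+2}$, and put $K=\|k(t_*)\|_{L^\infty}$. We may assume that the maximum is at least two. Then $K\ge1$ and $|k|\le2K$ on $[t_*-K^{-p-2},t_*]$. Dilate space by $K$ and time by $K^{p+2}$. This gives a solution of \eqref{eq:flow} with the same $\eta$ and smaller $\delta$ and $\lambda$, for which $|k|\le2$ during a unit of time and $\max|k|=1$ at the final time. By the first part and Lemma~\ref{lem:ell}, $|\nb m|\ls1$ at that time. So some unit arc has $\int|k|^p\ge c$. By scaling this integral is at most $BK^{1-p}$, and hence $K\ls1$.
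\end{proof}

\begin{lemma}[Persistence of energy]\label{lem:pers}
Under the assumptions of Proposition~\ref{prop:stab}, let $\Omega=[x,\bar x]$ be a fixed parameter interval of any size. The values of $1+\int_\Omega F$ at any two times in $[\frac12,1]$ are comparable, and each of them bounds $\int_{1/2}^1D(\Omega)\,dt$ up to a constant.
\end{lemma}

\begin{proof}
We work on $[\frac38,1]$. Let $\zeta=\varphi(s_x)-\varphi(s_{\bar x})$ and
\[
e=1+\int\zeta F,\qquad y=\int\zeta|v|^2,\qquad D=\int\zeta\,ALv\cdot Lv,\qquad f=1+D_x+D_{\bar x}.
\]
By Lemma~\ref{lem:vel}, $e$ is comparable to $1+\int_\Omega F$, and $\int f\,dt\ls1$. Moreover $D(\Omega)\ls D+f$. The cut-off terms in \eqref{eq:mLv} and \eqref{eq:locen} are bounded, so that
\[
\dot e=-y+O(1).
\]
By \eqref{eq:alg},
\[
A^{-1}m\cdot m=\frac{|k|^2(\delta^2+|k|^2)^{p/2}}{\delta^2+(p-1)|k|^2}\le qF .
\]
Hence \eqref{eq:mLv} gives $y\le(qeD)^{1/2}+C(ey)^{1/2}+C$. Since $p>2$ we can fix $\bar q\in(q,2)$. The quotient $z=y/e$ then satisfies $D/e\ge z^2/\bar q-C$.

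Now use \eqref{eq:lin} with $w=v$. The terms containing derivatives of $\zeta$ are $O(f)$ by Lemma~\ref{lem:int}. Since $\int_{J^*}|v|^2\ls1$, we have $S_J\int_{J^*}|v|^2\ls\int_{J^*}|v|^2+D(J)$. Summing \eqref{eq:int2} thus gives $\int\zeta\cE\ls D+y+f$. We conclude that
\begin{equation}\label{eq:ydot}
\dot y\le-(2-C\eta^2)D+Cy+Cf ,
\end{equation}
and therefore, for small $\eta$,
\[
\dot z\le-\Big(\frac{2-C\eta^2}{\bar q}-1\Big)z^2+Cz+Cf\le-cz^2+Cf .
\]
The function $\tilde z=z-C\int_{3/8}^tf$ satisfies $\p_t\tilde z\le-c\tilde z_+^2$. Hence $z\ls1$ on $[\frac12,1]$, that is, $|\dot e|\ls e$ there. This proves the first claim. The second follows by integrating \eqref{eq:ydot}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:key} for $p>2$]
Choose the windows so that $\int_{\Omega_j}F=M$ at time $t_1$, where $M$ is a large constant. After passing to a multiple cover of the curve, each window is shorter than a period. By Lemma~\ref{lem:pers} and $F\ls1$, we can fix $M$ so that the windows have length at least four and $1\le\int_{\Omega_j}F\ls1$ throughout $I$. The same lemma shows that $f_j=1+D(\Omega_j)^{1/2}$ satisfies $\int_If_j\,dt\ls|I|^{1/2}$. By \eqref{eq:int1} we have $S_J\ls f_j$ whenever $J^*$ meets $\Omega_j$. Summing \eqref{eq:int2} therefore gives
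\begin{equation}\label{eq:E2}
\bE\ls\bD+|I|^{1/2}(\bS+\bW).
\end{equation}

The function $\psi_j=\varphi(2\int_{x_j}^{\,\cdot}F-1)$ rises from $0$ to $1$ inside $\Omega_j$. It satisfies $|\psi_j'|\ls g+\lambda$ and $|\psi_j''|\ls1+G^{1/2}$. As $\lambda\le\eta^2$, the weight $\psi_{j-1}-\psi_{j+1}$ is admissible. Furthermore,
\[
|\p_t\psi_j|\ls1_{\Omega_j}\int_{\Omega_j}\big((g\omega)^{1/2}|Lv|+F|v|\big)\ls f_j1_{\Omega_j}.
\]
Now \eqref{eq:adm} yields $\bS\ls\bW+\bD+\bE+|I|^{1/2}\bS$. For small $|I|$, this and \eqref{eq:E2} imply \eqref{eq:key}. The proof of Proposition~\ref{prop:stab} is complete.
\end{proof}

\subsection{Long-time existence of the approximations}
We return to the original variables.

\begin{corollary}\label{cor:stab}
The $\delta$-flow of a smooth regular curve $\Gamma$ exists for all time. For small $\ep$, its variation fields and its velocity have the following properties.
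\begin{enumerate}
\item[(i)] If $\Gamma$ is $(\ep,R)$-flat and $\lambda R^p\le\ep^{p+2}$, then $W(t)\le(1+C\ep^2)W(t')$ for $t/2\le t'\le t\le T(\ep,R)$.
\item[(ii)] If $\Gamma$ is $(\ep,r)$-tame and $\lambda r^p\le\ep^{p+2}$, then $W(t)\le2W(0)$ for $t\le T(C\ep,r)$.
\item[(iii)] If $E_\delta(\Gamma)\le E_0$, there is a $T_0=T_0(n,p,\lambda,E_0)>0$ such that $\|V(t)\|_{L^2}^2\le2\|V(t')\|_{L^2}^2$ for $0\le t-t'\le T_0$. In particular $\|V(t)\|_{L^2}^2\le2E_0/\min\{t,T_0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider first times below $T_{\max}$. By Proposition~\ref{prop:flat}, the $(\ep,r_\ep(t))$-normalisation satisfies \eqref{eq:hyp} on $[\frac18,1]$ with $B=B(n,p)$. So (i) is Proposition~\ref{prop:stab}.

For (ii), let $b=\min\{1/q,1/3\}$ and $\ep_\rho=C\ep(\rho/r)^b$. By Lemma~\ref{lem:flat}(i), $\Gamma$ is $(\ep_\rho,\rho)$-flat for all $\rho\le r$, and $\lambda\rho^p\le\ep_\rho^{p+2}$. Moreover $T(\ep_\rho,\rho)$ equals $T(C\ep,r)$ times a positive power of $\rho/r$. On the $i$-th dyadic time interval below $T(C\ep,r)$, part (i) therefore gives a factor $1+C\ep^22^{-ci}$. The product of these factors is at most two.

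Curves with $E_\delta\le E_0$ are $(\ep,r)$-tame for an $r$ depending only on $p$, $\ep$ and $E_0$. Since $\frac d{dt}E_\delta=-\|V\|_{L^2}^2$, we get (iii) by applying (ii) to $w=V$, starting at time $t'$.

By (iii) and Remark~\ref{rem:ell}, $m$ stays bounded in $W^{2,2}$. For fixed $\delta>0$, so does $\kappa$. Hence $T_{\max}=\infty$.
\end{proof}

\section{Weak solutions}

\subsection{Convergence to weak solutions}
Suppose a path of curves with normal velocity $w$ is parametrised with constant speed, in such a way that the point $x=0$ moves normally. Its tangential velocity at $x$ is then $\int_0^x\kappa\cdot w-x\int_0^1\kappa\cdot w$. In particular,
\begin{equation}\label{eq:tang}
\text{the tangential velocity is at most }2\|\kappa\|_{L^2}\|w\|_{L^2}.
\end{equation}
From now on $\eta=1$, and we write $\mu=g+H$. For $\delta\ge0$ the first variation (cf.~\cite[Appendix~A]{BHV1}) is
\begin{equation}\label{eq:first}
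\delta_\psi E_\delta(\gamma)=\int(m\cdot\psi''-\mu\,\tau\cdot\psi'),\qquad E_0=E .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $\Gamma^i$ be any smooth regular $(2\ep,R)$-flat curves with $d(\Gamma^i,\Gamma)\to0$. For instance, one can take the curves $\Gamma_{r_i}$ of Definition~\ref{def:flat} with $r_i\to0$. Let $\delta_i\to0$, and let $\gamma^i$ be the $\delta_i$-flow of $\Gamma^i$, reparametrised with constant speed as above.

By Proposition~\ref{prop:flat} and Lemma~\ref{lem:flat}(ii), the energies of $\gamma^i_t$ are bounded for each small $t>0$. By Corollary~\ref{cor:stab}(iii), Remark~\ref{rem:ell} and \eqref{eq:tang}, the following holds on compact subsets of $(0,\infty)$: the curves are bounded in $C^2$, their speeds are bounded from below, their second derivatives are equicontinuous in space, and $\p_t\gamma^i$ is bounded in $L^\infty L^2$. A subsequence therefore converges in $C^0_{\rm loc}((0,\infty),C^2)$, and the time derivatives converge weakly. By \eqref{eq:first}, the limit $\gamma$ satisfies \eqref{eq:weak}.

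The monotonicity of the energy and the estimates of Proposition~\ref{prop:flat} pass to the limit. So does the curvature bound of Lemma~\ref{lem:vel} when $p>2$. Finally, $\gamma_t$ is $(C\ep,R)$-flat by Lemma~\ref{lem:flat}(ii).
\end{proof}

\subsection{Comparison with the approximations}
The next result transfers our estimates to arbitrary weak solutions.

\begin{proposition}\label{prop:ws}
Let $\gamma$ be a weak solution on $(0,T)$. For almost every $t_0$ there are smooth curves $\Gamma^\delta$, depending only on the curve $\gamma_{t_0}$, which converge in $C^2$ to an arc-length parametrisation of $\gamma_{t_0}$ as $\delta\to0$, and whose $\delta$-flows satisfy
\[
d(\gamma^\delta_t,\gamma_{t_0+t})\to0\qquad\text{for all }0\le t<T-t_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: initial data.} By \eqref{eq:weak} and \eqref{eq:first}, at almost every time $V=\p_t^\perp\gamma$ lies in $L^2$ and equals $-N'$, where $N=m'+\mu\tau$ is formed with $\delta=0$. Then $N$ is continuous. So $m$ and $\kappa=|m|^{q-2}m$ are continuous, $m\in C^1$, and $\nb^2m=-V-H\kappa\in L^2$. Lemma~\ref{lem:ell} applies at these times. Let $t_0$ be one of them.

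Parametrise $\gamma_{t_0}$ by arc-length, with length $\ell$, so that $\kappa\ne0$ on some interval $[-h,h]$. In a parallel normal frame, approximate $m$ in $W^{2,2}(-h,\ell+h)$ by smooth functions $m^\delta$. Define $\kappa^\delta$ by $(\delta^2+|\kappa^\delta|^2)^{p/2-1}\kappa^\delta=m^\delta$, and integrate the frame equations. The resulting arcs converge to $\gamma_{t_0}$ in $C^2$, and in $W^{4,2}$ on $[-h,h]$ and $[\ell-h,\ell+h]$. Join these two end pieces by a fixed partition of unity. This gives smooth closed curves $\Gamma^\delta\to\gamma_{t_0}$ in $C^2$ whose $\delta$-flows have initial velocities bounded in $L^2$.

We shift time so that $t_0=0$ and work on a compact interval $[0,t_1]$ on which $\gamma$ is defined. Constants may now depend on $\gamma$, $\lambda$ and $t_1$, but not on $\delta$. By Corollary~\ref{cor:stab}(iii), the velocities of $\gamma^\delta$ are bounded in $L^2$. So Remark~\ref{rem:ell} applies to $\gamma^\delta$.

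\emph{Step 2: the evolution of the distance.} The map $t\mapsto\gamma_t$ is continuous into $C^1$. By the implicit function theorem we can write
\[
\gamma(t,x)=\gamma^\delta(t,\sigma(t,x))+w(t,x),\qquad w\perp\tau_1 .
\]
Here the index $1$ marks quantities of $\gamma^\delta$ evaluated at $\sigma$, and the index $2$ marks those of $\gamma$. Put $\vt=\tau_2-\tau_1$. Initially $w$ and $\vt$ tend to zero uniformly. The representation can be continued as long as $|w|+|\vt|\le a_0$, where $a_0$ is a small constant, and we consider such times.

Primes and integrals refer to the arc-length of $\gamma$. Let $j=ds_1/ds_2$. Differentiating $w\cdot\tau_1=0$ gives
\begin{equation}\label{eq:j}
1-j=\tfrac12|\vt|^2-j\,\kappa_1\cdot w,\qquad w'=\vt+(1-j)\tau_1,\qquad\vt'=\kappa_2-j\kappa_1 .
\end{equation}
In particular $\sigma(t,\cdot)$ is a reparametrisation. The function $\Phi=\frac12\int|w|^2$ is absolutely continuous, with
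\[
\dot\Phi=\int\big(w\cdot(V_2-V_1)-\tfrac12|w|^2\,\kappa_2\cdot V_2\big).
\]
To justify this, note that locally $\frac12|w|^2$ is a smooth function of $t$ and $\gamma$, with time derivative $w\cdot(\p_t\gamma-V_1)$. The increment of $|\p_x\gamma|$ between two times, with unit tangents $\tau$ and $\tilde\tau$, equals the inner product of $(\tau+\tilde\tau)/(1+\tau\cdot\tilde\tau)$ with the increment of $\p_x\gamma$. After an integration by parts the difference quotients converge, because $\p_t\gamma$ and, by Lemma~\ref{lem:ell}, $\kappa_2$ lie in $L^2L^2$.

We have $\int w\cdot(V_2-jV_1)=\int(N_2-N_1)\cdot w'$. With the bounded field $n_1=N_1-\mu_1\tau_1$ we have $m_1'=jn_1$. Inserting \eqref{eq:j} and integrating by parts, we find
\begin{align*}
\dot\Phi&=\int\Big(-(m_2-m_1)\cdot(\kappa_2-\kappa_1)+\tfrac12(\mu_1+\mu_2)|\vt|^2-\tfrac12|w|^2\,\kappa_2\cdot V_2\Big)\\
&\quad+\int(1-j)\Big(H_2-H_1-(m_2-m_1)\cdot\kappa_1-(n_1+N_2)\cdot\vt-V_1\cdot w\Big).
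\end{align*}

\emph{Step 3: estimates.} As $\kappa_1$ is bounded, we may replace $m_1$, $\mu_1$ and $H_1$ by their values for $\delta=0$, at the cost of an error $o(1)$ as $\delta\to0$. Then $P=(m_2-m_1)\cdot(\kappa_2-\kappa_1)$ satisfies
\[
(|\kappa_1|+|\kappa_2|)^{p-2}|\kappa_2-\kappa_1|^2\ls P,\qquad|\kappa_2|^p\ls|\kappa_1|^p+P,\qquad0\le H_2-H_1-(m_2-m_1)\cdot\kappa_1\le P .
\]
The last inequalities express the convexity of $H=|m|^q/q-\lambda$ in $m$. Also $\mu_i=(2-\frac1p)|\kappa_i|^p-\lambda$. An integration by parts gives
\[
\Big|\int|\vt|^2\vt\cdot N_2\Big|\ls\int(|\kappa_1|^p+|\kappa_2|^p+a_0)|\vt|^2 .
\]
Let $Y=1+\|V_2\|_{L^2}$. Then $\|N_2\|_{L^\infty}\ls Y$, and $\|w\|_{L^\infty}^2\ls\Phi^{1/2}(\Phi^{1/2}+\|\vt\|_{L^2})$ by \eqref{eq:j}. For small $a_0$, Young's inequality now yields
\begin{equation}\label{eq:Phi}
\dot\Phi+\frac12\int P+\frac\lambda2\int|\vt|^2\le C\int|\kappa_1|^p|\vt|^2+Y\|\kappa_2\|_{L^2}\|w\|_{L^\infty}^2+CY^2\Phi+o(1).
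\end{equation}

On an arc $J$ of length $\rho\le1$, averaging the formula for $w'$ in \eqref{eq:j} against a bump function gives
\begin{equation}\label{eq:theta}
\|\vt\|_{L^\infty(J)}\ls\int_J|\kappa_2-\kappa_1|+\rho^{-3/2}\|w\|_{L^2(J)} .
\end{equation}
If $|\kappa_1|\ge b>0$ on $J$, then $(\int_J|\kappa_2-\kappa_1|)^2\le C_b\int_JP$. For $p\le2$ this holds on every arc. Cut the curve into arcs of length $\rho$, with $\rho$ so small that $\kappa_1$ oscillates by at most $b$ on each. Then
\[
\int|\kappa_1|^p|\vt|^2\le(2b)^p\int|\vt|^2+C_b\,\rho\int P+C\rho^{-2}\Phi .
\]
Choosing first $b$ and then $\rho$, we absorb the first two terms in \eqref{eq:Phi}.

Consider the second term on the right of \eqref{eq:Phi}. For $p\ge2$ the norm $\|\kappa_2\|_{L^2}$ is bounded, and the term is at most $\theta\|\vt\|_{L^2}^2+C_\theta Y^2\Phi$. For $p<2$ we have $\|w\|_{C^1}^2\ls\int P+\Phi$ by \eqref{eq:theta}. By Lemma~\ref{lem:ell} the term is then at most
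\[
CY^{4/3}\Phi^{2/3}\|w\|_{C^1}^{2/3}\le\theta\int P+C_\theta Y^2\Phi .
\]
In both cases we arrive at $\dot\Phi\le CY^2\Phi+o(1)$, with $Y^2$ integrable in time. By Gronwall's lemma, $\Phi\to0$ uniformly. Then $w\to0$ uniformly. So does $\vt$, since the integral in \eqref{eq:theta} is $O(\rho^{1/q})$. For small $\delta$ the threshold $a_0$ is therefore never reached, and the conclusion holds on all of $[0,t_1]$.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:un}]
Write $\ep=\ep_1$, and decrease $R$ so that $\lambda R^p\le\ep^{p+2}$. As a limit of $(\ep,R)$-flat curves, $\Gamma$ is $(2\ep,R)$-flat. Let $t_0$ be a small time at which Proposition~\ref{prop:ws} applies to both solutions, with approximations $\Gamma^{\delta,1}$ and $\Gamma^{\delta,2}$. These have bounded curvature and converge to $(\ep,R)$-flat curves, so they are $(2\ep,R)$-flat for small $\delta$. Apply Proposition~\ref{prop:flat} to them, and let first $\delta\to0$ and then $t_0\to0$. This shows that, for all small $t$,
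\[
\gamma^i_t\text{ is }(C\ep,r_\ep(t))\text{-tame}\qquad\text{and}\qquad d(\gamma^i_t,\Gamma)\le C\ep\,r_\ep(t).
\]

Take such a time $t_0$ again, and put $r_0=r_\ep(t_0)$. For small $\delta$, Lemma~\ref{lem:flat}(iii) joins $\Gamma^{\delta,1}$ to a reparametrisation of $\Gamma^{\delta,2}$ by a smooth path $\Gamma^{\delta,\alpha}$, $1\le\alpha\le2$. Its members are $(C\ep,r_0)$-tame, and $|\p_\alpha\Gamma^{\delta,\alpha}|\le C\ep r_0$. By Lemma~\ref{lem:flat}(ii) they are $(C\ep,R)$-flat and have length at most $Kr_0^{-C\ep}$. Here and below, $K$ is independent of $t_0$, $\delta$ and $\alpha$.

Let $\gamma^{\delta,\alpha}$ be the corresponding $\delta$-flows, and let $w=(\p_\alpha\gamma^{\delta,\alpha})^\perp$. Then $W(0)\le Kr_0^{2-C\ep}$. Fix a small $t>0$ and let $t_0<t$. We use Corollary~\ref{cor:stab}(ii) up to a time comparable to $t_0$, and Corollary~\ref{cor:stab}(i) on the subsequent dyadic intervals. Since $t_0=\ep^{2-p}r_0^{p+2}$, we get
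\[
W(t)\le Kr_0^{2-C\ep}(t/t_0)^{C\ep^2}\le Kr_0 ,
\]
provided $\ep_1$ is small in terms of $n$ and $p$.

By Proposition~\ref{prop:flat} and Lemma~\ref{lem:flat}(ii), the energies of $\gamma^{\delta,\alpha}_{t/2}$ are at most $K$. By Corollary~\ref{cor:stab}(iii) and Remark~\ref{rem:ell}, so are the curvatures of $\gamma^{\delta,\alpha}_t$. Now \eqref{eq:tang} shows that suitable constant speed parametrisations of $\gamma^{\delta,1}_t$ and $\gamma^{\delta,2}_t$ differ by at most $Kr_0^{1/2}$ in $L^2$. Being uniformly Lipschitz, they differ by at most $Kr_0^{1/3}$ in $L^\infty$. Letting $\delta\to0$ gives
\[
d(\gamma^1_{t_0+t},\gamma^2_{t_0+t})\le Kr_0^{1/3}.
\]
Letting $t_0\to0$, we find that $d(\gamma^1_t,\gamma^2_t)=0$ for all small $t$. For regular $C^1$-curves this means equality up to reparametrisation. Finally, apply Proposition~\ref{prop:ws} at a small time, with the same curves $\Gamma^\delta$ for both solutions. This extends the equality to all $t<T$.
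\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Let $\Gamma^i\to\Gamma$ be $(\ep,R)$-flat curves, with solutions $\gamma^i$. By construction there are $\delta_i$-flows, with $\delta_i<1/i$, that lie within distance $1/i$ of $\gamma^i$ on $[1/i,i]$, and whose smooth initial curves are $(2\ep,R)$-flat and within $1/i$ of $\Gamma^i$. The proof of Theorem~\ref{thm:ex} applies to every subsequence of these flows. Theorem~\ref{thm:un} identifies the limit.

(ii) By Lemma~\ref{lem:flat}(i), $\Gamma$ is $(\ep,R)$-flat for every small $\ep$ and some $R$. By Theorem~\ref{thm:un}, the solution of Theorem~\ref{thm:ex} does not depend on this choice. So \eqref{eq:main} holds near $t=0$ for arbitrarily small $\ep$, and Lemma~\ref{lem:flat}(iii) gives the convergence in $C^1$. Conversely, if a solution converges to $\Gamma$ in $C^1$, its tangents are equicontinuous near $t=0$. It is then covered by Theorem~\ref{thm:un}, again by Lemma~\ref{lem:flat}(i). If $\Gamma\in W^{2,p}$, we may choose $\Gamma^i\to\Gamma$ in $W^{2,p}$ in the proof of Theorem~\ref{thm:ex}. The energy inequality then follows by lower semicontinuity.
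\end{proof}

\section{Epilogue}
\noindent
Some hypothesis beyond continuity is needed. A circle of radius $\rho(t)$, covered any number of times, is a solution when $\dot\rho=\rho^{-1}(\rho^{-p}/q-\lambda)$, and this equation has a positive solution with $\rho(0+)=0$. So infinitely many solutions emanate from a constant curve, and their energies at time one are unbounded. In particular, the length of a smooth initial curve does not control the energy at later times.

Our arguments use the smallness of $\ep$ throughout, and they leave the following questions open for general $p$.
\begin{enumerate}
\item Does a weak solution emanate from every rectifiable closed curve?
\item Can the flatness of the competing solutions in Theorem~\ref{thm:un} be replaced by a smallness condition on $t^{-1/(p+2)}d(\gamma_t,\Gamma)$ alone, when $\Gamma$ is flat?
\item Does the pointwise bound $|\kappa|\le C\ep/r$ of Theorem~\ref{thm:ex} hold for $p<2$?
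\end{enumerate}

\appendix
\section{Linearisation of the flow}\label{app}
\noindent
We prove \eqref{eq:lin}. Since it is homogeneous in $w$, we may write $(\p_\alpha\gamma)^\perp=\eta w$. Take normal parts in $\p_t\p_\alpha\gamma=\eta\,\p_\alpha v$. The tangential part of $\p_\alpha\gamma$ contributes the same multiple of $\nb v$ to both sides. Hence $\nb_tw=\nb_\alpha v$, where $\nb_\alpha$ denotes the normal derivative along the normal variation $\eta w$.

By \cite[Lemma~2.1]{DKS}, normal fields $\phi$ satisfy
\[
(\nb_\alpha\nb-\nb\nb_\alpha)\phi=\eta^2\big((k\cdot w)\nb\phi+(k\cdot\phi)\nb w-(\nb w\cdot\phi)k\big).
\]
By \eqref{eq:evol} we have $\nb_\alpha k=Lw$, $\nb_\alpha m=ALw$ and $\p_\alpha H=k\cdot ALw$. Therefore
\begin{align*}
-\nb_tw&=L(ALw)+\eta^2HLw+\eta^2\nb\big((k\cdot w)\nb m+g\nb w-(m\cdot\nb w)k\big)\\
&\quad+\eta^2\big((k\cdot w)\nb^2m+H'\nb w-(\nb m\cdot\nb w)k\big).
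\end{align*}
Pairing this with a normal field $\phi$ and integrating by parts, we obtain
\begin{align*}
\int\nb_tw\cdot\phi+\int ALw\cdot L\phi
&=\eta^2\int\Big((k\cdot w)(\nb m\cdot\nb\phi+v\cdot\phi)+(k\cdot\phi)(\nb m\cdot\nb w)\\
&\qquad\qquad+(g+H)\nb w\cdot\nb\phi-(m\cdot\nb w)(k\cdot\nb\phi)\Big).
\end{align*}
Take $\phi=\zeta w$, and note that $g+H=-\lambda+O(g)$. The time derivative of $ds$ contributes the further term $-\frac12\eta^2\int\zeta(k\cdot v)|w|^2$. In the two terms that contain $v$, insert $v=-\nb^2m-\eta^2Hk$ and integrate by parts once. The remainder in \eqref{eq:lin} is then bounded by $C\eta^2$ times
\[
\int|\zeta|\Big(\big(G+(g+\lambda)|k|^2\big)|w|^2+(gG)^{1/2}|w||\nb w|+g|\nb w|^2\Big)+\int|\zeta'|\Big((gG)^{1/2}|w|^2+g|w||\nb w|\Big).
\]
Since $\delta,\lambda\le1$, we have $(1+g)(1+|k|)^2\ls1+g|k|^2$, and \eqref{eq:lin} follows.

\end{document}
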